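\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\coker}{\on{coker}}
\newcommand{\homsheaf}{\mathcal{H}\!\on{om}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\OGr}{\on{OGr}}
\newcommand{\cl}{\mathcal{C}l}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
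\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}

\title{Clifford components of orthogonal Grassmannian fibrations via isotropic flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shah proved that for a quadric fibration $\cQ\to S$ with fibers of rank at least $2k-1$, the derived category $\Db(S,\cl_0)$ of the even Clifford algebra embeds into the derived category of the relative orthogonal Grassmannian $\OGr(k,\cQ)$.

We give a short proof, which builds an isotropic subspace one line at a time and needs only the cohomology of line bundles on projective space. It applies whenever $\OGr(k,\cQ)$ has the expected dimension, even if it is not flat over $S$. The same method also gives Shah's semiorthogonal decomposition for $k=2$.
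\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Kapranov \cite{Kap88}, the derived category of a smooth quadric is generated by an exceptional collection of line bundles and spinor bundles. Kuznetsov \cite{Kuz08a} extended this to flat quadric fibrations $\cQ\subset\bbP(\cE)\to S$, where the place of the spinor bundles is taken by the derived category $\Db(S,\cl_0)$ of the even Clifford algebra. Spinor bundles also appear in exceptional collections on orthogonal Grassmannians \cite{Kuz08b,KS21}, so one expects a copy of $\Db(S,\cl_0)$ in the derived category of the relative orthogonal Grassmannian $\tau:\OGr(k,\cQ)\to S$.

Let $n$ be the rank of $\cE$. Such an embedding was found by Kuznetsov \cite[\S3]{Kuz14} for $(k,n)=(2,4)$, and by Shah \cite{Sha26} in general. Both use the kernel and the functor
\begin{equation}\label{functor}
\cF\coloneqq\coker\bigl(\cU_k\otimes\tau^*\cl_{-1}\to\tau^*\cl_0\bigr),
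\qquad
\Phi(\cG)\coloneqq\cF\otimes^L_{\tau^*\cl_0}L\tau^*\cG,
\end{equation}
where the tautological bundle $\cU_k$ acts by Clifford multiplication. The purpose of this paper is to give a simple proof of the following theorem. Under the rank hypothesis, and for $k\geq2$, it is \cite[Theorem 1.1]{Sha26}.

\begin{theorem}\label{embeddingtheorem}
Let $\cQ\to S$ be a flat quadric fibration of relative dimension $n-2$ over a smooth complex variety, and let $1\leq k\leq n/2$. Assume that all fibers have rank at least $2k-1$ or, more generally, that
\begin{equation}\label{expected}
\dim\OGr(k,\cQ)=\dim S+k(n-k)-\tbinom{k+1}{2}.
\end{equation}
Then \eqref{functor} defines a fully faithful $\Db(S)$-linear functor $\Phi:\Db(S,\cl_0)\to\Db(\OGr(k,\cQ))$.
\end{theorem}

Condition \eqref{expected} allows fibers of any positive rank. For example, it holds for the family of all quadrics in $\bbP^{n-1}$, where $\OGr(k,\cQ)$ is a projective bundle over $\Gr(k,n)$.

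The substance of the theorem is the isomorphism $R\tau_*\homsheaf(\cF,\cF)\simeq\cl_0$. In \cite{Sha26} it is obtained from two infinite resolutions of $\cF$, estimates for plethysms, the Borel--Weil--Bott theorem, a deformation to smooth quadrics (where spinor bundles are known to be exceptional), and a computation in a basis of the Clifford algebra. We use none of these steps. The class of $1$ spans a subbundle $\cO\subset\cF$, and up to twists from $S$ the quotient $\cF/\cO$ is filtered by the bundles $\bw{a}(\cE/\cU_k)$ with $a=2,4,\dots$. It is therefore enough to show that
\begin{equation}\label{twofacts}
R\tau_*\cF\simeq\cl_0,
\qquad
R\tau_*\bigl(\bw{a}(\cE/\cU_k)^\vee\otimes\cF\bigr)=0\quad\text{for }a\geq2.
\end{equation}
For this we pass to isotropic flags $\cU_1\subset\dots\subset\cU_k$. The main observation is that when the last member $\cU_j$ of a flag is forgotten, the kernel attached to $\cU_j$ pushes forward to the kernel attached to $\cU_{j-1}$. This follows from one short exact sequence, and it moves both statements in \eqref{twofacts} to $\bbP(\cE)$, where they are immediate.

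The same sequence gives the second theorem of \cite{Sha26}. Take $k=2$ and $m=\lfloor n/2\rfloor$, write $\cT_p\coloneqq L\tau^*\Db(S)\otimes\Sym^p\cU_2^\vee$, and set
\[
\cA\coloneqq\langle\cT_0,\dots,\cT_{m-3},\Phi(\Db(S,\cl_0))\rangle,
\qquad
\cB\coloneqq\langle\cT_0,\dots,\cT_{m-2},\Phi(\Db(S,\cl_0))\rangle.
\]

\begin{theorem}\label{sodtheorem}
Let $n\geq4$. Assume that all fibers of $\cQ\to S$ have rank at least $3$ or, more generally, that \eqref{expected} holds for $k=2$. Then the sequences defining $\cA$ and $\cB$ are semiorthogonal, and there is an $S$-linear semiorthogonal decomposition
\[
\Db(\OGr(2,\cQ))=
\begin{cases}
\langle\cR,\cA,\cB(1),\dots,\cB(m-2),\cA(m-1),\dots,\cA(2m-4)\rangle&\text{if }n=2m,\\
\langle\cR,\cB,\cB(1),\dots,\cB(2m-3)\rangle&\text{if }n=2m+1,
\end{cases}
\]
where $\cR$ is the right orthogonal of the remaining components.
\end{theorem}

The closest precedent for our argument is \cite[\S3]{Kuz14}, and the idea of comparing $\cF$ with its subbundle $\cO$ is already there. For $(k,n)=(2,4)$ the quotient $\cF/\cO$ is a line bundle, and Kuznetsov proves \eqref{twofacts} using an explicit four-term resolution of $\cF$ on $\Gr(2,\cE)$. Shah \cite[\S3]{Sha26} relates $\cF$ to the kernel on $\cQ$ through the correspondence $\bbP(\cU_k)$ in order to prove that $\Phi$ preserves boundedness. He also records a suggestion of Kuznetsov, not carried out there, to use this correspondence for full faithfulness when $k=2$. Our contribution is the inductive proof of \eqref{twofacts} for all $k$ and $n$, which requires no resolution on the Grassmannian. No result of \cite{Kuz08a}, \cite{Kuz14} or \cite{Sha26} is assumed in the proofs.

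\subsection*{Outline of the paper}
Section \ref{backgroundsection} collects standard facts. In Section \ref{kernelsection} we describe the kernels and the exact sequence relating them, and in Section \ref{pushsection} we compute their direct images. Theorem \ref{embeddingtheorem} is proved in Section \ref{proofsection}, and Theorem \ref{sodtheorem} in Section \ref{sodsection}.

\section*{Conventions}
The base $S$ is a smooth variety over $\bbC$, with a vector bundle $\cE$ of rank $n$ and a line bundle $\cL$. The fibration $\cQ$ is defined by a form $Q:\Sym^2\cE\to\cL^\vee$ which is nonzero at every point. We fix $1\leq k\leq n/2$. The scheme $\OGr(k,\cQ)\subset\Gr(k,\cE)$ is the zero scheme of the section of $\Sym^2\cU_k^\vee\otimes\cL^\vee$ given by $Q$, and $\cO(-1)\coloneqq\det\cU_k$. Projective bundles parametrize lines. We often omit pullbacks of vector bundles from the notation. Finally, $\Db(S,\cl_0)$ is the bounded derived category of coherent left $\cl_0$-modules.

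\section{Background}\label{backgroundsection}

\subsection{Clifford algebras}
Place $\cE$ in degree $1$ and $\cL^\vee$ in degree $2$, and let $\bigoplus_{i\in\bbZ}\cl_i$ be the quotient of the graded algebra $T^\bullet(\cE)\otimes\bigoplus_{r\in\bbZ}\cL^{r}$ by the relations $v^2=Q(v,v)$; see \cite{BK94,Kuz08a}. Then $\cl_0$ is the even Clifford algebra, each $\cl_i$ is a $\cl_0$-bimodule, and $\cl_{i-2}=\cl_i\otimes\cL$.

Once $\cL$ is trivialized, $\cl_i$ is the even or odd part of the usual Clifford algebra, according to the parity of $i$. For any local frame $e_1,\dots,e_n$ of $\cE$ it has the Poincar\'e--Birkhoff--Witt basis
\[
e_I=e_{i_1}\cdots e_{i_a},\qquad I=\{i_1<\dots<i_a\},\quad a\equiv i\pmod 2.
\]
The filtration of $\cl_0$ by length of products is globally defined, and its graded pieces are $\bw{a}\cE\otimes\cL^{a/2}$ for even $a$. Since $Q$ vanishes nowhere, there is locally a section $w$ of $\cE$ with $Q(w,w)$ invertible. Then $\cl_i=w^i\cl_0$, so $\cl_i$ is a locally free right $\cl_0$-module.

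\subsection{Relative orthogonal Grassmannians}
The rank hypothesis enters only through the following well-known count (compare \cite[\S2.2]{Sha26}).

\begin{lemma}\label{ranklemma}
If all fibers of $\cQ\to S$ have rank at least $2k-1$, then \eqref{expected} holds.
\end{lemma}

\begin{proof}
The inequality $\geq$ holds because $\OGr(k,\cQ)$ is nonempty and locally defined by $\binom{k+1}{2}$ equations. For the other inequality, consider a fiber $V$ of $\cE$ on which the form has rank $r$ and radical $K$. An isotropic $k$-plane $U$ with $\dim(U\cap K)=d$ maps onto an isotropic subspace of $V/K$ of dimension $e=k-d$. Such subspaces, if there are any, depend on $e(r-e)-\binom{e+1}{2}$ parameters, and the preimage of each in $V$ has dimension $n-r+e$. So these $U$ form a family of dimension at most
\[
e(r-e)-\tbinom{e+1}{2}+k(n-r+e-k)=k(n-k)-\tbinom{k+1}{2}-d\bigl(r-2e-\tfrac{d+1}{2}\bigr).
\]
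If $d\geq1$, then $r-2e\geq2d-1\geq\frac{d+1}{2}$. Hence every fiber of $\tau$ has dimension at most $k(n-k)-\binom{k+1}{2}$.
\end{proof}

From now on we assume only \eqref{expected}.

\subsection{Kernel functors}\label{formalsection}
Let $\cD$ be $\cO_S$ or $\cl_0$, and let $\cK$ be a vector bundle on $\OGr(k,\cQ)$ with a right action of $\tau^*\cD$. The functor $\Phi_\cK(\cG)=\cK\otimes^L_{\tau^*\cD}L\tau^*\cG$ is $\Db(S)$-linear. Suppose that it preserves boundedness; this is automatic for $\cD=\cO_S$, as $S$ is smooth. Then $\Phi_\cK:\Db(S,\cD)\to\Db(\OGr(k,\cQ))$ has the right adjoint $\Psi_\cK=R\tau_*\homsheaf(\cK,-)$, where $\homsheaf$ is taken over $\cO$. If $\cK'$ is a second such kernel, the projection formula gives
\[
\Psi_{\cK'}\Phi_\cK(\cG)\simeq R\tau_*\homsheaf(\cK',\cK)\otimes^L_{\cD}\cG.
\]
For $\cK'=\cK$, the unit of the adjunction is induced by the action map $\cD\to R\tau_*\homsheaf(\cK,\cK)$. This yields the usual two criteria:
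\begin{itemize}
\item if the action map is an isomorphism, then $\Phi_\cK$ is fully faithful;
\item if $R\tau_*\homsheaf(\cK',\cK)=0$, then all morphisms from the image of $\Phi_{\cK'}$ to the image of $\Phi_\cK$ vanish.
\end{itemize}

\section{The Fourier--Mukai kernels on isotropic flags}\label{kernelsection}

For an $S$-scheme $T$ and an isotropic subbundle $\cU\subset\cE_T$, define right $\cl_0$-modules on $T$ by
\[
\cF_i(\cU)\coloneqq\cl_i/(\cU\cdot\cl_{i-1}),\qquad i\in\bbZ.
\]
Their formation commutes with base change. We have $\cF_i(0)=\cl_i$, and $\cF=\cF_0(\cU_k)$ on $\OGr(k,\cQ)$.

\begin{lemma}\label{filtration}
Each $\cF_i(\cU)$ is a vector bundle on $T$. The bundle $\cF_0(\cU)$ has an increasing filtration with graded pieces $\bw{a}(\cE/\cU)\otimes\cL^{a/2}$ for $a=0,2,4,\dots$, whose first step $\cO_T$ is spanned by the class of $1$.
\end{lemma}

\begin{proof}
Choose a local frame of $\cE_T$ whose first members $e_1,\dots,e_j$ form a frame of $\cU$. These anticommute and square to zero, so $\cU\cdot\cl_{i-1}$ is spanned by those basis elements $e_I$ for which $I$ meets $\{1,\dots,j\}$. The other $e_I$ form a basis of $\cF_i(\cU)$. In particular, the length filtration induces a filtration of $\cF_0(\cU)$ whose piece of degree $a$ is $\bigl(\bw{a}\cE/(\cU\wedge\bw{a-1}\cE)\bigr)\otimes\cL^{a/2}$.
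\end{proof}

For $0\leq j\leq k$, let $X_j$ be the scheme of isotropic flags $0=\cU_0\subset\cU_1\subset\dots\subset\cU_j\subset\cE$, where the index is the rank. Thus $X_0=S$ and $X_1=\cQ$, while
\[
\pi:X_k\to\OGr(k,\cQ)
\]
is the bundle of complete flags in $\cU_k$. For nondegenerate forms, the forgetful maps $f_j:X_j\to X_{j-1}$ make up the familiar tower of quadric bundles (see for instance \cite[\S3.2]{DP}). For degenerate forms they need not be flat, but they can still be built in two steps.

Consider the $\bbP^{n-j}$-bundle $P_j\coloneqq\bbP(\cE/\cU_{j-1})$ over $X_{j-1}$, with its tautological line bundle $\cN_j=\cU_j/\cU_{j-1}$. First we require $\cU_j$ to be orthogonal to $\cU_{j-1}$: let $Y_j\subset P_j$ be the zero scheme of the map $\cN_j\otimes\cU_{j-1}\to\cL^\vee$ induced by $Q$. On $Y_j$ the form descends to a map $\cN_j^{2}\to\cL^\vee$, and the zero scheme of this map is $X_j$. So $f_j$ factors as
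\[
X_j\xhookrightarrow{\ \iota_j\ }Y_j\xrightarrow{\ g_j\ }X_{j-1}.
\]

\begin{lemma}\label{regular}
For $1\leq j\leq k$, the section defining $Y_j\subset P_j$ is regular, and $X_j$ is an effective Cartier divisor on $Y_j$.
\end{lemma}

\begin{proof}
A fiber of $g_j$ is cut out in $\bbP^{n-j}$ by $j-1$ linear equations, so it is a projective space of dimension at least $n-2j+1\geq1$. The corresponding fiber of $f_j$ is either a quadric in this space or all of it. Therefore
\[
\dim Y_j\geq\dim X_{j-1}+n-2j+1,\qquad\dim X_j\geq\dim Y_j-1.
\]
Adding these for $j=1,\dots,k$ gives $\dim X_k\geq\dim S+k(n-k-1)$. Since $\pi$ has relative dimension $\binom k2$, condition \eqref{expected} says that this is an equality. Hence all the inequalities above are equalities, that is,
\[
\dim Y_j=\dim P_j-(j-1),\qquad\dim X_j=\dim Y_j-1.
\]
If $X_{j-1}$ is Cohen--Macaulay of pure dimension, then so is $P_j$. It follows that the two sections are regular, and that $Y_j$ and $X_j$ are again Cohen--Macaulay of pure dimension. We conclude by induction, starting from $X_0=S$.
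\end{proof}

Both theorems rest on the following sequence.

\begin{proposition}\label{sequenceprop}
For $1\leq j\leq k$ and $i\in\bbZ$, left multiplication gives an exact sequence of right $\cl_0$-modules on $Y_j$
\begin{equation}\label{sequence}
0\to\cN_j\otimes g_j^*\cF_{i-1}(\cU_{j-1})\to g_j^*\cF_i(\cU_{j-1})\to\iota_{j*}\cF_i(\cU_j)\to0.
\end{equation}
\end{proposition}

\begin{proof}
On $Y_j$, a local section $v$ of $\cU_j$ is orthogonal to $\cU_{j-1}$ and so anticommutes with it. Left multiplication by $v$ therefore descends to a map $g_j^*\cF_{i-1}(\cU_{j-1})\to g_j^*\cF_i(\cU_{j-1})$, which is zero if $v$ lies in $\cU_{j-1}$. This defines the first arrow.

Now let $v$ lift a local generator of $\cN_j$. Multiplying twice by $v$ is multiplication by $Q(v,v)$, the local equation of $X_j$. This is a nonzerodivisor by Lemma \ref{regular}, and the modules are locally free over $\cO_{Y_j}$, so the first arrow is injective. Its cokernel $\cl_i/(\cU_j\cdot\cl_{i-1})$ is annihilated by $Q(v,v)=v^2$. It therefore coincides with its restriction to $X_j$, which is $\cF_i(\cU_j)$.
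\end{proof}

\begin{remark}
For $j=1$ we have $Y_1=\bbP(\cE)$, and \eqref{sequence} is the classical Clifford matrix factorization of $Q$ \cite{BEH87,Kuz08a}. Exact sequences comparing the Clifford ideals of two nested isotropic subspaces appear in \cite[\S3]{Add11} and \cite[Lemma 2.6]{Xie}. Those live where both subspaces are isotropic, which here means on $X_j$. By working on $Y_j$ we get a resolution whose two terms involve only the modules attached to the smaller subspace.
\end{remark}

\begin{proposition}\label{bounded}
The functor $\Phi$ takes $\Db(S,\cl_0)$ to $\Db(\OGr(k,\cQ))$.
\end{proposition}

\begin{proof}
Given $\cG\in\Db(S,\cl_0)$, let $\cG_{X_j}$ be its derived pullback to $X_j$ and put $\cG_{i,j}\coloneqq\cF_i(\cU_j)\otimes^L_{\cl_0}\cG_{X_j}$. These complexes have coherent cohomology, and we show by induction on $j$ that they are bounded. For $j=0$ this holds because $\cl_i$ is locally free over $\cl_0$. For $j\geq1$, the sequence \eqref{sequence} gives an exact triangle
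\[
\cN_j\otimes Lg_j^*\cG_{i-1,j-1}\to Lg_j^*\cG_{i,j-1}\to\iota_{j*}\cG_{i,j}.
\]
The map $g_j$ is a regular embedding followed by a projective bundle, so $Lg_j^*$ preserves boundedness. This completes the induction. Finally, $\pi^*\Phi(\cG)=\cG_{0,k}$ and $\pi$ is faithfully flat.
\end{proof}

\section{Direct images along the tower}\label{pushsection}

Let $\cW$ be a vector bundle of rank $r$ on a scheme $T$, with projectivization $h:\bbP(\cW)\to T$ and tautological line bundle $\cN\subset\cW$. The cohomological input for Theorem \ref{embeddingtheorem} is
\begin{equation}\label{linebundles}
Rh_*\cO=\cO_T,\qquad Rh_*\cN^c=0\quad\text{for }1\leq c\leq r-1.
\end{equation}
The Koszul complex gives a left resolution of $\bw{a}(\cW/\cN)^\vee$ by the bundles $\bw{a+s}\cW^\vee\otimes\cN^s$ with $1\leq s\leq r-a$. So \eqref{linebundles} implies
\begin{equation}\label{forms}
Rh_*\bigl(\bw{a}(\cW/\cN)^\vee\otimes\cN^c\bigr)=0\quad\text{for }0\leq c<a.
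\end{equation}

Only part (a) of the next proposition is needed for Theorem \ref{embeddingtheorem}.

\begin{proposition}\label{onestep}
Let $1\leq j\leq k$.
\begin{enumerate}[(a)]
\item The natural map $\cF_0(\cU_{j-1})\to Rf_{j*}\cF_0(\cU_j)$ is an isomorphism.
\item $Rf_{j*}(\cN_j^c\otimes\cF_0(\cU_j))=0$ for $1\leq c\leq n-2j$.
\item If $n>2j$, then $Rf_{j*}\cO_{X_j}=\cO_{X_{j-1}}$, and $Rf_{j*}\cN_j^c=0$ for $1\leq c\leq n-2j-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{regular}, the sheaf $\cO_{Y_j}$ has a Koszul resolution on the $\bbP^{n-j}$-bundle $P_j$, with terms $\bw{s}(\cU_{j-1}\otimes\cL)\otimes\cN_j^s$ for $0\leq s\leq j-1$. As $j\leq n-j$, we get from \eqref{linebundles} that
\[
Rg_{j*}\cO_{Y_j}=\cO_{X_{j-1}},\qquad Rg_{j*}\cN_j^c=0\quad\text{for }1\leq c\leq n-2j+1.
\]
This range contains $c=1$. Applying $Rg_{j*}$ and the projection formula to \eqref{sequence} gives (a), and doing the same after a twist by $\cN_j^c$ gives (b). For (c), use the sequence $0\to\cN_j^2\otimes\cL\to\cO_{Y_j}\to\cO_{X_j}\to0$ in place of \eqref{sequence}.
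\end{proof}

The next lemma lets us replace $\cE/\cU_k$ by $\cE/\cU_1$, which is pulled back from the bottom of the tower.

\begin{lemma}\label{replace}
For every vector bundle $\cH$ on $\OGr(k,\cQ)$ and every $a\geq0$,
\[
R\tau_*\bigl(\bw{a}(\cE/\cU_k)^\vee\otimes\cH\bigr)\simeq Rf_{1*}\cdots Rf_{k*}\bigl(\bw{a}(\cE/\cU_1)^\vee\otimes\pi^*\cH\bigr).
\]
\end{lemma}

\begin{proof}
Since $\tau\pi=f_1\cdots f_k$, it suffices to show that $R\pi_*\bw{a}(\cE/\cU_1)^\vee\simeq\bw{a}(\cE/\cU_k)^\vee$. The map $X_k\to\bbP(\cU_k)$ which remembers $\cU_1\subset\cU_k$ is a tower of projective bundles, so we may compute this direct image from $\bbP(\cU_k)$. There $\bw{a}(\cE/\cU_1)^\vee$ has a filtration with graded pieces
\[
\bw{a-b}(\cE/\cU_k)^\vee\otimes\bw{b}(\cU_k/\cU_1)^\vee,\qquad0\leq b\leq a.
\]
By \eqref{forms} with $\cW=\cU_k$ and $c=0$, only the piece with $b=0$ contributes.
\end{proof}

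\section{Proof of Theorem \ref{embeddingtheorem}}\label{proofsection}

\begin{lemma}\label{keylemma}
The natural map $\cl_0\to R\tau_*\cF$ is an isomorphism, and $R\tau_*\bigl(\bw{a}(\cE/\cU_k)^\vee\otimes\cF\bigr)=0$ for all $a\geq2$.
\end{lemma}

\begin{proof}
We have $R\tau_*\cF=Rf_{1*}\cdots Rf_{k*}\cF_0(\cU_k)$, so the first claim follows by applying Proposition \ref{onestep}(a) for $j=k,\dots,1$. For the second, Lemma \ref{replace} and Proposition \ref{onestep}(a) for $j=k,\dots,2$ give
\[
R\tau_*\bigl(\bw{a}(\cE/\cU_k)^\vee\otimes\cF\bigr)\simeq Rf_{1*}\bigl(\bw{a}(\cE/\cU_1)^\vee\otimes\cF_0(\cU_1)\bigr).
\]
On $Y_1=\bbP(\cE)$, where $\cU_1=\cN_1$, the sequence \eqref{sequence} resolves $\cF_0(\cU_1)$ by $\cN_1\otimes\cl_{-1}\to\cl_0$. So for $a\geq2$ the right-hand side vanishes by \eqref{forms}, applied with $\cW=\cE$ and $c=0,1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embeddingtheorem}]
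By Proposition \ref{bounded} and Section \ref{formalsection}, we have to show that the first of the two maps
\[
\cl_0\xrightarrow{\ \text{action}\ }R\tau_*\homsheaf(\cF,\cF)\xrightarrow{\ \text{evaluation at }1\ }R\tau_*\cF
\]
is an isomorphism. Their composition sends $\xi$ to the class of $1\cdot\xi$, so it is an isomorphism by the first part of Lemma \ref{keylemma}. The second map comes from the exact sequence
\[
0\to(\cF/\cO)^\vee\otimes\cF\to\homsheaf(\cF,\cF)\to\cF\to0.
\]
By Lemma \ref{filtration}, the left-hand term is filtered by the bundles $\cL^{-a/2}\otimes\bw{a}(\cE/\cU_k)^\vee\otimes\cF$ with $a=2,4,\dots$. These have zero direct image by the second part of Lemma \ref{keylemma}. Hence the second map is an isomorphism, and so is the first.
\end{proof}

\begin{remark}
The vanishing in Lemma \ref{keylemma} was suggested by the shape of known resolutions of spinor and Clifford modules, whose terms are indexed by self-conjugate partitions; see \cite[\S4]{SW} and \cite{Kuz25}. Under Kapranov's duality on the Grassmannian, $\bw{a}(\cE/\cU_k)$ detects the one-row partition $(a)$, and this is self-conjugate only for $a\leq1$. The proof above does not depend on these resolutions.
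\end{remark}

\section{Semiorthogonality}\label{sodsection}

From here on $k=2$ and $m=\lfloor n/2\rfloor$. For integers $a\geq b$, put $\Sigma^{a,b}\coloneqq\Sym^{a-b}\cU_2\otimes\cO(-b)$.

\begin{lemma}\label{acyclic}
On $\OGr(2,\cQ)$ the following hold.
\begin{enumerate}[(a)]
\item $R\tau_*\Sigma^{a,b}=0$ if $1\leq a\leq n-5$, or if $2\leq b\leq n-4$, or if $b=1$ and $a\leq n-4$.
\item $R\tau_*(\Sigma^{a,b}\otimes\cF)=0$ if $2\leq b\leq n-3$, or if $b=1$ and $a\leq n-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\pi:X_2=\bbP(\cU_2)\to\OGr(2,\cQ)$ is a $\bbP^1$-bundle with $\pi^*\cO(-1)=\cN_1\otimes\cN_2$ and $\omega_\pi=\cN_1\otimes\cN_2^{-1}$. As in Demazure's proof of Bott's theorem \cite{Dem76}, we can write $\Sigma^{a,b}$ in two ways as the direct image of a line bundle, the second coming from duality for $\pi$:
\[
\Sigma^{a,b}\simeq R\pi_*(\cN_1^b\otimes\cN_2^a)\simeq R\pi_*(\cN_1^{a+1}\otimes\cN_2^{b-1})[1].
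\]
Now use $\tau\pi=f_1f_2$, noting that $\cN_1$ is pulled back from $X_1$. By Proposition \ref{onestep}(c), the functor $Rf_{2*}$ kills the first line bundle if $1\leq a\leq n-5$, and the second if $2\leq b\leq n-4$. If $b=1\leq a\leq n-4$, it takes the second to $\cN_1^{a+1}$, which is killed by $Rf_{1*}$. This proves (a).

For (b), tensor the second line bundle with $\pi^*\cF=\cF_0(\cU_2)$ and use parts (a) and (b) of Proposition \ref{onestep}. The functor $Rf_{2*}$ kills the result if $2\leq b\leq n-3$. If $b=1$, it gives $\cN_1^{a+1}\otimes\cF_0(\cU_1)$, which is killed by $Rf_{1*}$ when $a\leq n-3$.
\end{proof}

As in \cite[\S7]{Sha26}, there are three kinds of pairs of components to consider.

\subsection{Two non-Clifford components}

\begin{proposition}\label{tauttaut}
Let $n\geq5$, $0\leq p,q\leq m-2$ and $0\leq t\leq n-4$. If $n=2m$ and $p=q=m-2$, assume also that $t\leq m-3$. Then
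\[
R\tau_*\homsheaf\bigl(\Sym^p\cU_2^\vee(t),\Sym^q\cU_2^\vee\bigr)=
\begin{cases}
0&\text{if }t>0\text{ or }p>q,\\
\cO_S\cdot\mathrm{id}&\text{if }t=0\text{ and }p=q.
\end{cases}
\]
\end{proposition}

\begin{proof}
By the Clebsch--Gordan formula, the bundle in question is the direct sum of the $\Sigma^{a,b}$ with
\[
(a,b)=(p+t-i,\ t-q+i),\qquad0\leq i\leq\min(p,q).
\]
Here $a\geq0$ and $b\leq n-4$. In the cases listed, $a=0$ occurs only for $t=0$ and $i=p=q$. That summand is $\cO\cdot\mathrm{id}$, and $R\tau_*\cO=\cO_S$ by Proposition \ref{onestep}(c).

Suppose that some summand with $a\geq1$ is not covered by Lemma \ref{acyclic}(a). Then $a\geq n-4$, $b\leq1$ and $(a,b)\neq(n-4,1)$, so
\[
n-4\leq a-b=p+q-2i\leq2m-4.
\]
This forces $n=2m$, $p=q=m-2$ and $i=0$. But then $a\geq n-4$ means $t\geq m-2$, which was excluded.
\end{proof}

\subsection{A Clifford and a non-Clifford component}

\begin{proposition}\label{tautcliff}
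Let $0\leq q\leq m-2$. Then
\begin{align*}
R\tau_*\homsheaf\bigl(\Sym^q\cU_2^\vee(t),\cF\bigr)&=0\quad\text{for }1\leq t\leq n-3,\\
R\tau_*\homsheaf\bigl(\cF(t),\Sym^q\cU_2^\vee\bigr)&=0\quad\text{for }0\leq t\leq n-4.
\end{align*}
\end{proposition}

\begin{proof}
The first bundle is $\Sigma^{q+t,t}\otimes\cF$. Lemma \ref{acyclic}(b) applies to it, since for $t=1$ we have $q+1\leq m-1\leq n-3$.

By \eqref{expected}, the section of $\Sym^2\cU_2^\vee\otimes\cL^\vee$ defining $\OGr(2,\cQ)$ is regular. So $\tau$ is a projective local complete intersection morphism, and by adjunction $\omega_\tau$ is $\cO(3-n)$ up to a line bundle from $S$. Grothendieck duality now turns the first vanishing for $n-3-t$ into the second for $t$.
\end{proof}

\subsection{Two Clifford components}

\begin{proposition}\label{cliffcliff}
We have $R\tau_*\homsheaf(\cF(t),\cF)=0$ for $1\leq t\leq n-4$.
\end{proposition}

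\begin{proof}
By Lemma \ref{filtration}, it suffices to show that $\bw{a}(\cE/\cU_2)^\vee\otimes\cF(-t)$ has zero direct image for every $a\geq0$. By Lemma \ref{replace}, this direct image is
\[
Rf_{1*}\Bigl(\bw{a}(\cE/\cU_1)^\vee\otimes\cN_1^t\otimes Rf_{2*}\bigl(\cN_2^t\otimes\cF_0(\cU_2)\bigr)\Bigr),
\]
which vanishes by Proposition \ref{onestep}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sodtheorem}]
We use the criteria of Section \ref{formalsection}. Each component other than $\cR$ is the image of a functor $\Phi_\cK$, where $\cK$ is a twist of $\cF$ or of $\Sym^p\cU_2^\vee$ with $p\leq m-2$. Kernels of the second kind occur in the decomposition only if $n\geq5$. All these functors are fully faithful by Theorem \ref{embeddingtheorem} and Proposition \ref{tauttaut}.

The twists of two blocks differ by at most $n-4$. When $n=2m$, the category $\cT_{m-2}$ occurs only in the blocks $\cB(1),\dots,\cB(m-2)$, whose twists differ by at most $m-3$. Propositions \ref{tauttaut}, \ref{tautcliff} and \ref{cliffcliff} therefore give semiorthogonality inside $\cA$ and $\cB$ (the case $t=0$) and between different blocks (the case $t>0$).

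Every $\Phi_\cK$ is $\Db(S)$-linear and has a right adjoint. So the components generate a right admissible $S$-linear subcategory, and its right orthogonal $\cR$ is $S$-linear and completes the decomposition.
\end{proof}

\end{document}
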